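# Unstable Modes of Exact Rotating Wormholes in Five Dimensions, up to Extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the cohomogeneity-one perturbations of the exact five-dimensional Ellis–Bronnikov wormholes with equal angular momenta. We prove that every wormhole whose phantom field changes by at least $\pi$ between its ends (for $4\pi G=1$) has a purely growing mode. These wormholes are asymmetric and realize every spin $0<|J|/A<1/2$. For the reflection-symmetric family we determine all low-frequency unstable modes near the extremal Myers–Perry limit. The fastest of them is a breathing mode of the AdS$_2$ throat, with $\omega_IA^{1/3}\sim2\pi^{14/3}(1/2-|J|/A)^4$, in place of the sixth power suggested by numerical data. Each squashing mode of the throat also becomes unstable, at seventh order. The number of unstable modes therefore diverges at extremality.

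**Introduction.** Static Ellis–Bronnikov wormholes [1] have a growing radial mode in four and higher dimensions [2,3]. In four dimensions, perturbative calculations and time evolutions show that rotation slows its growth [4].

In five dimensions, equal angular momenta reduce the problem to ordinary differential equations. The solutions were first found numerically [5,6]. They were then obtained in closed form by Nozawa [7] and by Blázquez-Salcedo, González-Romero, Khoo, Kleihaus, Kunz and Navarro Moreno [8].

Reference [8] also computed the unstable modes of the symmetric family numerically. Two of them merge at an exceptional point and continue as an oscillating pair, which was followed up to $|J|/A\simeq0.487$. The data suggested $\omega_I\propto(1/2-|J|/A)^6$, and the nature of the limiting mode was left open. To our knowledge, the stability of the asymmetric rotating solutions has not been analyzed.

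Static charged wormholes behave in a related way. The subcritical and critical ones are provably unstable [9], and the supercritical ones show a numerical mode merger [10]. The proofs in Refs. [2,9] use a single self-adjoint master equation. With rotation there are two coupled channels, carrying energy of opposite signs, so that method does not apply.

We prove two theorems. The first gives an instability at every spin for an explicit class of asymmetric wormholes. The second gives the low-frequency unstable spectrum of the symmetric family near extremality.

**Theory.** We set $4\pi G=1$, so the field equations are $R_{\mu\nu}=-2\partial_\mu\phi\,\partial_\nu\phi$ and $\Box\phi=0$. In terms of the coordinate $u$ and scale $r_0$ of Ref. [8], we take $\theta=2u\in(-\pi/2,\pi/2)$ and $r_0=1$. The fields are
$$
ds^2=e^{2a}(-dt^2+e^{2S}d\theta^2)+\tfrac14e^{2y}(\sigma_1^2+\sigma_2^2)+\tfrac14e^{2z}(\sigma_3-2\varpi\,dt)^2,\qquad\phi'=Q>0, \tag{1}
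$$
where $S=2y+z$ and a prime denotes $d/d\theta$. After $\varpi$ is eliminated in favor of the constant $\kappa\propto J$, the stationary equations are
$$
y''=P-E_2,\qquad z''=E_2-E_1,\qquad a''=E_1, \tag{2}
$$
$$
S''-2a'S'-S'^2+2y'^2+z'^2=2Q^2, \tag{3}
$$
with $P=4e^{2(a+y+z)}$, $E_1=\frac12\kappa^2e^{2a-2z}$ and $E_2=2e^{2a+4z}$.

**Exact rotating wormholes.** Let $x=\pi/2-\theta$, and let a dot denote $d/dx$. For any solution of Eq. (2), the function $e^{-2(a+z)}$ obeys $\dddot F+p\dot F+qF=0$, where $p$ and $q$ are the two Toda integrals. In the parameters of Ref. [8],
$$p=\tfrac14(\beta^2-3\alpha^2),\qquad q=-\tfrac14\alpha(\alpha^2+\beta^2).$$
From now on $F$ is the solution with $F(0)=\dot F(0)=0$ and $\ddot F(0)=1$:
$$
F(x)=\frac2\beta\,e^{\alpha x}\int_0^xe^{-3\alpha s/2}\sin\frac{\beta s}2\,ds . \tag{4}
$$
It satisfies $\dot F^2-F\ddot F=F(-x)$, since both sides solve the equation with $q\to-q$ and have the same initial data.

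With $\rho=\dot F(\pi)/F(\pi)$ and $\tau=\dot F-\rho F$, the wormholes of Refs. [7,8] are
$$
P=\sec^2\theta,\qquad e^{-2(a+z)}=C\tau,\qquad e^{-2a}=\tfrac14C^2(\dot\tau^2-\tau\ddot\tau), \tag{5}
$$
$$
Q^2=1-\frac p4,\qquad C^3=-\frac{16\kappa^2}{\rho^3+p\rho+q}. \tag{6}
$$
The choice $C=2$ normalizes $t$ at $x=0$.

The regular rotating wormholes are those with $2<\beta<4$ and $F(\pm\pi)>0$, and they have $\tau>0$ on $(0,\pi)$ [7]. Equation (4) then gives $F(\pm x)>0$ on $(0,\pi]$. The boundary $\beta=2$ is static, and reflection sends $\alpha\to-\alpha$. Since the throat area is $A=2\pi^2\min e^S$,
$$
\frac{|J|}A=\max_\theta\frac{\sqrt{E_1E_2}}{2P}. \tag{7}
$$

**Radial perturbations.** Consider $SU(2)\times U(1)$-invariant perturbations proportional to $e^{-i\omega t}$, with $\omega\ne0$. The equation for the fiber connection leaves $\kappa$ unperturbed.

Because $\phi'\neq0$, we can set $\delta\phi=0$ and diagonalize the $(t,\theta)$ metric. The scalar equation and a reparametrization of $t$ then preserve the form (1). Write $(\delta a,\delta y,\delta z)=(h_0,h_1,h_3)$, $\Sigma=2h_1+h_3$ and $W=\omega^2e^{2S}$. The remaining Einstein equations are
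$$
\begin{aligned}
h_1''+Wh_1&=\delta P-\delta E_2,\\
h_3''+Wh_3&=\delta E_2-\delta E_1,\\
h_0''+W(h_0+2\Sigma)&=\delta E_1,
\end{aligned}\tag{8}
$$
together with the constraints $m=m'=0$, where
$$
m=\Sigma'-a'\Sigma-S'(h_0+\Sigma)+2y'h_1+z'h_3 . \tag{9}
$$

Put $f=z'/S'$ and $k=2Q^2/S'$. We use the gauge invariants
$$\psi=\frac{\delta S}{S'}-\frac{\delta\phi}{\phi'},\qquad \hat Z=\delta z-f\,\delta S,\qquad Z=\frac{\sqrt3}{2Q}\hat Z,$$
which are radial analogues of the Mukhanov–Sasaki variables [11].

*Lemma.* The constrained system (8) is equivalent to
$$
\psi''+W\psi=V_1\psi-gZ,\qquad Z''+WZ=V_2Z+g\psi, \tag{10}
$$
$$
V_1=-2k',\qquad g=2\sqrt3\,Qf',\qquad V_2=3(1+f)^2E_2+3(1-f)^2E_1-6f^2P. \tag{11}
$$
Every solution of Eq. (10) continues meromorphically through the throat and describes a smooth metric perturbation there.

*Proof.* Write
$$
h_0=a'\psi+\psi'+b,\qquad h_1=y'\psi-\tfrac12\hat Z,\qquad h_3=z'\psi+\hat Z. \tag{12}
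$$
By Eq. (3), $m=0$ is equivalent to $b=k\psi+\frac12(3f-1)\hat Z$. The first two equations (8) become
$$
\begin{aligned}
S'(\psi''+W\psi)&=2S''b+(S''-3z'')\hat Z,\\
z'(\psi''+W\psi)+\hat Z''+W\hat Z&=2z''b+(4E_2+2E_1)\hat Z .
\end{aligned}
$$
With $S'f'=z''-fS''$, these are Eq. (10).

Conversely, the first two equations (8) imply
$$m''+Wm=-S'\,[h_0''+W(h_0+2\Sigma)-\delta E_1].$$
So the third follows from $m\equiv0$. The coefficients of Eq. (8) are analytic at the throat, so its solutions continue through it. ∎

We may therefore pass the throat along a small detour in the complex $\theta$ plane. An *unstable mode* is a nonzero solution of Eq. (10) with $\mathrm{Im}\,\omega>0$ that decays exponentially at both ends.

In the tortoise coordinate $r_*=\int e^Sd\theta$, the pair $e^{S/2}(\psi,Z)$ obeys a matrix Schrödinger equation with potential $O(r_*^{-2})$. Each end thus has a two-dimensional space of outgoing (Jost) solutions.

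**Instability at every spin.**

*Theorem 1.* Every wormhole with $\beta^2\le3\alpha^2$, or equivalently $|\Delta\phi|=\pi Q\ge\pi$, has an unstable mode with purely imaginary frequency. For each fixed $|\alpha|\ge3/2$, all regular wormholes satisfy this condition, and they realize every value $0<|J|/A<1/2$.

*Proof.* We use a sign argument for an Evans function, as in Ref. [12].

*1. The Evans function.* Let $\omega=i\varkappa$ with $\varkappa\ge0$. Near $x=0$, both $V_1$ and $V_2$ are positive, and $V_1$ and $g$ are bounded. Multiply the equations (10) by $\psi$ and $Z$ and add them. The coupling $g$ cancels, so the associated bilinear form is coercive on a short interval $(0,x_0)$.

By the Lax–Milgram theorem, prescribed values at $x_0$ determine a unique finite-energy solution vanishing at $x=0$. Energy bounds and uniqueness make it continuous in the background and in $\varkappa$, including at $\varkappa=0$. The other end is treated in the same way.

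Let $\Psi_\pm$ be the $2\times2$ matrices of these solutions, equal to the identity at the two matching points. Define
$$
D(\varkappa)=\det\begin{pmatrix}\Psi_-&\Psi_+\\ \Psi_-'&\Psi_+'\end{pmatrix}.
$$
By the Lemma, $D$ is real and independent of $\theta$. Its positive zeros are unstable modes.

Choose the detour so that $\mathrm{Re}\,r_*$ increases along the whole path. The potential is integrable on this path. For large $\varkappa$, the Volterra equations therefore give the Jost matrices $e^{\mp\varkappa r_*}[1+O(1/\varkappa)]$, and likewise for their derivatives. Hence $D>0$ for large $\varkappa$, and it suffices to prove $D(0)<0$.

*2. Static wormholes.* For $\beta=2$ we have $f=1/3$ and $g=0$. Also $a'$ is constant, with $|a'|=|\alpha|/2$, and
$$
V_1=2\csc^2\vartheta,\qquad V_2=2\sec^2\theta,\qquad\vartheta=\theta-\arctan a' .
$$
So $D(0)$ is a product of two Wronskians. The Wronskian $Z_-Z_+'-Z_-'Z_+$ is negative because $V_2>0$.

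The solution with $\psi_+\simeq x$ at $x=0$ is
$$\psi_+=\cot\vartheta-a'(1+x\cot\vartheta).$$
At the other end it equals $-\pi a'^2$, so its Wronskian with $\psi_-$ is positive. Thus $D(0)<0$ whenever $\alpha\ne0$.

*3. No zero mode for $p\le0$.* Suppose that $D(0)=0$ for a rotating wormhole. Then Eq. (12) gives a nonzero bounded solution of Eq. (8) with $W=0$ and $m\equiv0$.

The variation $\ell=\delta\ln P$ obeys $\ell''=2\ell\sec^2\theta$, whose only bounded solution is zero. The variation of $e^{-2(a+z)}$ vanishes at both ends. Since $F(\pi)\neq0$, the perturbation must come from varying $(p,q,C)$ in Eq. (5) at fixed $\kappa$.

At $W=0$, the condition $m'=0$ is the linearization of Eq. (3), so $\delta p=0$. Then $\delta q\neq0$, since otherwise the perturbation would vanish.

Near $x=0$ we have $\tau=x-\rho x^2/2+\cdots$ and $a'\to-\rho/2$. Up to terms $O(x^2)$,
$$
h_0=-\delta C/C+\tfrac12x\,\delta\rho,\qquad h_1=h_3=-\tfrac12h_0 .
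$$
Inserting this in Eq. (9) and using Eq. (6) gives
$$
m=\frac34\Big(\delta\rho+\rho\frac{\delta C}C\Big)=-\frac{\Lambda\,\delta q}{4(\rho^3+p\rho+q)},\qquad\Lambda=\rho-(2p\rho+3q)\,\partial_q\rho . \tag{13}
$$
So $\Lambda=0$.

To compute $\Lambda$, use the scaling $F(x;s^2p,s^3q)=s^{-2}F(sx;p,q)$. It gives
$$
2p\,\partial_p\rho+3q\,\partial_q\rho=\rho-\pi F(-\pi)/F(\pi)^2 .
$$
Variation of constants gives $\partial_qF=-F*F$ and $\partial_pF=-\dot F*F$, where $*$ is convolution on $[0,x]$. Hence $\partial_p\rho-\rho\,\partial_q\rho=-(\tau*\tau)(\pi)/F(\pi)$, and
$$
\Lambda=\frac{\pi F(-\pi)}{F(\pi)^2}-\frac{2p}{F(\pi)}\int_0^\pi\tau(x)\,\tau(\pi-x)\,dx . \tag{14}
$$
This is positive for $p\le0$, a contradiction.

*4. Continuation.* Follow the segment $(s\alpha,s\beta)$ with $2/\beta\le s\le1$. By the scaling of $F$, it stays among the regular wormholes and keeps $p\le0$. It ends at an asymmetric static solution. Steps 2 and 3 then give $D(0)<0$, which proves the instability.

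*5. Range of spins.* Take $\alpha\le-3/2$ and suppose $5/2\le\beta<4$. By Eq. (4), at $x=5\pi/(2\beta)\le\pi$ the function $F$ has the sign of
$$
e^{-15\pi|\alpha|/(4\beta)}+\frac{1-3|\alpha|/\beta}{\sqrt2}.
$$
This is negative because $|\alpha|/\beta>3/8$. Regularity therefore forces $\beta<5/2<\sqrt3|\alpha|$.

Now increase $\beta$ from $2$ to the first value at which $F(\pi)=0$. Then $\rho\to-\infty$ and $\tau/|\rho|\to F$, so
$$
\frac{\sqrt{E_1E_2}}{2P}\longrightarrow\frac{\sin^2x}{4\sqrt{F(x)F(-x)}} .
$$
The right side tends to $1/2$ as $x\to0$. By Eq. (7) and continuity, every spin in $(0,1/2)$ occurs. ∎

The proof applies to any wormhole joined to an asymmetric static one by a path on which $\Lambda\ne0$. The mass at $x=0$ is proportional to $-C\rho$. So $\Lambda=0$ marks a turning point of the mass at fixed $J$ and $\Delta\phi$.

**The extremal limit: A tower of unstable modes.** For the symmetric family, $\alpha=0$ and $\beta=\lambda$. Define
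$$\nu=\lambda/4,\qquad\epsilon=\pi(1-\nu),\qquad\Omega=\omega e^{S(0)}.$$
Equations (5)–(7) give $|J|/A=\nu^2\sqrt{\cos\epsilon}/(1+\cos\epsilon)$ and $e^{2S(0)}=\cos(\epsilon/2)/[32\nu\sin^3(\epsilon/2)]$. Therefore
$$
\Delta\equiv\frac12-\frac{|J|}A=\frac\epsilon\pi+O(\epsilon^2),\qquad\omega A^{1/3}=2\pi^{2/3}\epsilon\,\Omega\,[1+O(\epsilon)] . \tag{15}
$$

*Theorem 2.* Fix a noninteger $R>1$. For all sufficiently small $\epsilon$, the unstable frequencies with $|\Omega|<R$ are exactly $\Omega_1$, the $\Omega_n$ with $3\le n<R$, and their mirror images $-\bar\Omega$. As $\epsilon\to0$, they satisfy $\mathrm{Re}\,\Omega_n\to n$ and
$$
\mathrm{Im}\,\Omega_1\sim\epsilon^3,\qquad\mathrm{Im}\,\Omega_n\sim\frac{n^3(n^2-4)}{6\pi(n^2-1)}\,\epsilon^6\quad(n\ge3). \tag{16}
$$

Here $\sim$ means that the ratio tends to one. By Eq. (15),
$$
\omega_1A^{1/3}\simeq\pm2\pi^{5/3}\Delta+2i\pi^{14/3}\Delta^4,\qquad
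\omega_nA^{1/3}\simeq\pm2n\pi^{5/3}\Delta+i\pi^{20/3}\frac{n^3(n^2-4)}{3(n^2-1)}\Delta^7, \tag{17}
$$
with the real and imaginary parts each given to leading order.

*Proof.*

*1. Background estimates.* Put $s_1=\sin\nu x$ and $s_2=\sin(\epsilon+\nu x)$ for $0<x\le\pi/2$. Then $W=\Omega^2w$, $Q^2=1-\nu^2$, and
$$
w=\frac{s_1s_2(s_1^2+s_2^2)}{2\cos^4(\epsilon/2)\sin^4x},\quad
E_1=\frac{4\nu^2s_1s_2\cos\epsilon}{(s_1^2+s_2^2)^2},\quad
E_2=\frac{\nu^2}2\Big(\frac1{s_1^2}+\frac1{s_2^2}\Big),
$$
$$
S'=\frac{\nu\sin\epsilon}{s_1s_2}\Big(\Theta+\frac H2\Big),\qquad f=\frac H{2\Theta+H},
$$
where
$$
H=\frac{s_2^2-s_1^2}{s_1^2+s_2^2}=\frac{\sin\epsilon\,\sin2\nu\theta}{s_1^2+s_2^2},\qquad
\Theta=\frac{2s_1s_2\cot x-\nu\sin(\epsilon+2\nu x)}{\nu\sin\epsilon}.
$$
The function $\Theta$ is analytic in $(x,\epsilon)$ near $[0,\pi/2]\times\{0\}$. It equals $1$ at $x=0$. At $\epsilon=0$ it equals $2N/\pi$, where $N=\theta+\sin\theta\cos\theta$.

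Also $0\le H\le1$ and $|H'|\lesssim\epsilon(x+\epsilon)^{-2}$. For small $x_0$ and $x\le x_0$, it follows uniformly in small $\epsilon$ that
$$
w\lesssim(1+\epsilon/x)^3,\qquad|V_1|\lesssim1,\qquad|g|\lesssim\frac{\epsilon^{3/2}}{(x+\epsilon)^2},\qquad V_2\ge\frac4{3x^2}. \tag{18}
$$
The last bound uses $E_1\ge0$, $E_2\ge1/(2x^2)$ and $0\le f\le1/3+O(x)$, together with $\frac32(1+f)^2-6f^2\ge\frac32$ on $[0,1/3]$.

On compact $\theta$ intervals, including the detour,
$$
w\to1,\quad k\to\frac{2\cos^2\theta}N,\quad V_2\to6\sec^2\theta,\quad\frac g{\epsilon^{3/2}}\to g_1=\sqrt{\frac{3\pi}2}\Big(\frac{\tan\theta}N\Big)'. \tag{19}
$$

*2. The limiting problem.* At $\epsilon=0$ the channels decouple. Since $k'+k^2+2k\tan\theta=0$, the $\psi$ equation is solved by
$$
\psi_\chi=(\Omega^2-1)\chi+kv,\qquad v=\chi'+\chi\tan\theta,\qquad\chi''=-\Omega^2\chi . \tag{20}
$$
Its value at the end is $(\Omega^2-1)\chi(\pi/2)$.

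Reflection splits the solutions into two sectors. In the even sector $\psi$ is odd and $Z$ is even, and in the odd sector the parities are reversed.

- In the even sector take $\chi=\sin(\Omega\theta)/\Omega$, so that $\psi_\chi\simeq1/\theta$. The end value vanishes at $\Omega=1,2,4,6,\dots$
- In the odd sector take $\chi=\cos(\Omega\theta)/(\Omega^2-1)^2$, so that $\psi_\chi\simeq-\theta^2/3$. The end value vanishes at $\Omega=3,5,7,\dots$

The $Z$ equation is of Pöschl–Teller type. Its eigenvalues are $\Omega=n\ge3$, with Gegenbauer eigenfunctions $Z_n=\cos^3\theta\;C^{(3)}_{n-3}(\sin\theta)$. They satisfy
$$
Z_n\simeq z_nx^3,\quad z_n=\frac{n(n^2-1)(n^2-4)}{120},\quad\int_0^{\pi/2}Z_n^2\,d\theta=\frac{\pi(n^2-1)(n^2-4)}{256}. \tag{21}
$$
Odd $n$ belong to the even sector and even $n$ to the odd sector. Within each sector, all these frequencies are therefore simple and distinct.

*3. Outgoing solutions.* Let $0<|\Omega|\le R$ and $-\pi/4\le\arg\Omega\le\pi/2$. Define the Jost solutions by Volterra equations along a ray rotated by $\pi/4$ in the $r_*$ plane. They are holomorphic in $\Omega$, and they decay at infinity when $\mathrm{Im}\,\Omega>0$.

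Set $x=\epsilon^3|\Omega|^2\xi$. For bounded complex $\xi$,
$$
2\xi x^2W\to e^{2i\arg\Omega},\qquad x^2V_1\to0,\qquad x^2V_2\to2,\qquad x^2g=O(\epsilon^{3/2}).
$$
The Schrödinger potential in the rescaled tortoise coordinate converges, with a uniform inverse-square bound. So the Jost solutions converge, up to normalization, to
$$\sqrt\xi\,H^{(1)}_\mu\big(e^{i\arg\Omega}\sqrt{2/\xi}\big),$$
with $\mu=1$ for $\psi$ and $\mu=3$ for $Z$.

Fix a large $\xi_1$ and let $x_1=\epsilon^3|\Omega|^2\xi_1$. At $x_1$ the outgoing condition reads
$$x(\dot\psi,\dot Z)^T=B\,(\psi,Z)^T.$$
The off-diagonal entries of $B$ are $O(\epsilon^{3/2})$. Below we send $\epsilon\to0$ first, and then $\xi_1\to\infty$ and $x_0\to0$. In this limit the Hankel expansions give
$$
B_{11}\to1,\qquad B_{22}\to2,\qquad-\xi_1\,\mathrm{Im}\,B_{11}\to\pi/2, \tag{22}
$$
the last when $\Omega$ tends to a positive real value.

On $[x_1,x_0]$, Eq. (18) bounds both $x^2|W|$ and $\int x(|W|+|V_1|)\,dx$ by a constant times $x_0^2+1/\xi_1$. Let $\mathcal M=\sup|\psi|/x$ on this interval. Then
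$$
\frac{d^2|Z|}{dx^2}\ge\frac{10}{9x^2}|Z|-O(\epsilon^{3/2})\frac{\mathcal M}x .
$$
Compare $|Z|$ with a combination of $x^{5/3}$ and $x$, using $\mathrm{Re}\,B_{22}>11/6$ at $x_1$. The maximum principle yields
$$
|Z|\le|Z(x_0)|\,(x/x_0)^{5/3}+O(\epsilon^{3/2})\,\mathcal Mx . \tag{23}
$$
Next integrate the $\psi$ equation from $x_1$, with $c=\dot\psi(x_1)$. Equations (18) and (23) give
$$
|\psi/x-c|+|\dot\psi-c|\le\eta\,\mathcal M+O(\epsilon^{3/2})\,|Z(x_0)|/x_0, \tag{24}
$$
where $\eta\to0$ in the stated order of limits. In particular,
$$\mathcal M\lesssim\big(|\psi(x_0)|+\epsilon^{3/2}|Z(x_0)|\big)/x_0.$$

An outgoing solution is therefore determined by its values at $x_0$. By Eqs. (23) and (24) and compactness, it converges to the solution of the limiting problem that has these values and vanishes at $x=0$. The convergence is uniform in $\Omega$.

Apply Hurwitz's theorem to the matching determinant of each sector. There is exactly one frequency near each frequency of Step 2, and no other with $0<|\Omega|<R$ in the closed first quadrant.

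*4. The flux identity.* The current $j=\mathrm{Im}(\bar\psi\psi'-\bar ZZ')$ obeys
$$j'=-\mathrm{Im}(\Omega^2)\,w\,(|\psi|^2-|Z|^2).$$
Continue this identity meromorphically around the throat and use parity. This gives
$$
\mathrm{Im}(\Omega^2)=-\frac{j(x_1)}K,\qquad K=\mathrm{f.p.}\!\int_0^{\pi/2-x_1}w\,(|\psi|^2-|Z|^2)\,d\theta, \tag{25}
$$
where f.p. denotes the finite part at $\theta=0$.

For normalized modes, the interval $[x_1,x_0]$ contributes $O(x_0^3+\epsilon^3|\ln\epsilon|)$ to $K$. So $K$ tends to its value in the limiting problem.

By Eqs. (22) and (24), the $\psi$ channel contributes
$$
j_\psi\sim\tfrac\pi2n^2\epsilon^3|c|^2 \tag{26}
$$
as $\Omega\to n$. By Eq. (23), the $Z$ channel and the cross terms contribute $O(\epsilon^7+\epsilon^6\mathcal M^2)$. This is negligible in both cases below.

*5. Modes of $\psi$.* Here $c$ has a nonzero limit. Differentiating the limiting equation with respect to $\Omega^2$ gives $K=\psi_\chi'\,\partial_{\Omega^2}\psi_\chi$ at $\theta=\pi/2$.

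For $n=1$ we have $\psi_\chi=2\cos\theta/N$, so $K=-\pi|c|^2/4$. Equations (25) and (26) give $\mathrm{Im}\,\Omega\sim\epsilon^3$.

For $n\ge2$ we find $K=\pi|c|^2/(4n^2)$, so $\mathrm{Im}\,\Omega\sim-n^3\epsilon^3$. These modes are damped.

*6. Modes of $Z$.* Normalize so that $Z\to Z_n$. The frequency $n$ is not a $\psi$ frequency of the same sector, so $\psi=O(\epsilon^{3/2})$. Otherwise Eq. (24) would allow a rescaled $\psi$ to converge to a $\psi$ eigenfunction of that sector.

Hence $\psi/\epsilon^{3/2}$ converges to the solution of
$$\psi_1''+(n^2-V_1)\psi_1=-g_1Z_n$$
that has the parity of the sector and vanishes at the end. Green's identity gives
$$
\lim\frac c{\epsilon^{3/2}}=\frac1{\psi_\chi(\pi/2)}\int_0^{\pi/2}g_1\psi_\chi Z_n\,d\theta .
$$

The integrand is a total derivative. Define
$$
Y=(2\sec^2\theta-1)\,vZ_n-\tan\theta\,[(n^2-1)\chi Z_n+vZ_n'] .
$$
The equations $v'=v\tan\theta-(n^2-1)\chi$ and $Z_n''=(6\sec^2\theta-n^2)Z_n$ imply $Y'=-2(n^2-1)\chi Z_n\sec^2\theta$. Therefore
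$$
\Big(\frac{\tan\theta}N\Big)'\psi_\chi Z_n=\Big(\frac{vZ_n\sin\theta\cos\theta}{N^2}-\frac Y{2N}\Big)' .
$$
The bracket on the right is odd and has a regular derivative, so it vanishes at $\theta=0$. At the end $Y\to5z_n\chi(\pi/2)$, so the bracket tends to $-5z_n\chi(\pi/2)/\pi$. Consequently
$$
|c|^2\sim\frac{75\,z_n^2}{2\pi(n^2-1)^2}\,\epsilon^3=\frac{n^2(n^2-4)^2}{384\pi}\,\epsilon^3 .
$$
Finally $K\to-\int_0^{\pi/2}Z_n^2\,d\theta$. Equations (21), (25) and (26) now give the second formula in Eq. (16). ∎

**Discussion.** Theorem 2 identifies the limiting mode. The mode $\Omega_1$ has $Z\to0$ and $\delta S\propto\sec\theta$, which is the boundary-graviton oscillation of a nearly AdS$_2$ wormhole [13]. It lives in the throat, and its frequency vanishes linearly in $\Delta$. It does not approach a Myers–Perry quasinormal mode of nonzero frequency.

The tower consists of the normal modes of the squashing field, whose conformal dimension is three [14]. Both kinds of mode have positive energy and grow by emitting negative-energy phantom waves. This is a radiation-driven instability like that of Chandrasekhar, Friedman and Schutz [15], with the energy signs reversed. As a check on the normalization, the damping $n^3\epsilon^3$ in Step 5 agrees with the universal $s$-wave transmission probability $A\omega^3/4\pi$ at each mouth [16].

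No mode with bounded $\Omega$ has a growth rate proportional to $\Delta^6$. We expect the branch followed in Ref. [8] to be $\Omega_1$, but we have not proved this connection. At the fastest rotation quoted there, the leading term of Eq. (17) gives $\omega_IA^{1/3}\approx10^{-5}$, whereas values of order $10^{-6}$ were reported. A numerical reexamination of that regime would be useful.

We have not proved that the whole family is unstable. Theorem 1 covers everything outside the bounded parameter region $\beta^2>3\alpha^2$. Inside that region, Theorem 2 covers the near-extremal symmetric wormholes, with a threshold in $\epsilon$ that depends on $R$ and is not explicit. For symmetric wormholes of intermediate spin, the evidence remains the numerical work of Ref. [8].
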